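\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cz}{\mathbb{C}_0}
\newcommand{\sg}{\widehat{\nabla}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title{\LARGE \bf Continuity with respect to cavities in linear elasticity\\ with a change-of-variables approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Aspri, Beretta, Cavaterra, Rocca and Verani: the boundary displacement of a linear elastic body depends continuously, in the Hausdorff metric, on a uniformly Lipschitz cavity. One diffeomorphism close to the identity maps the limit body into the perturbed body, and also the perturbed body into the limit one. The theorem then follows by testing each weak formulation once. Korn's inequality is applied on the limit body only, and the proof uses no Mosco convergence, extension operator or weak compactness.
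\end{abstract}

\section{Introduction}
This note is about the way in which the displacement on the surface of an elastic body changes when an interior cavity is perturbed. The question arises in non-destructive testing, where a void is sought by fitting computed boundary displacements to measured ones. Continuity with respect to the void is what guarantees that a best fit exists and that it is stable under noise.

The model is as follows. A body occupies a bounded domain $\Omega\subset\R^d$, $d=2,3$, from which a compact set $C\subset\Omega$ has been removed. It is clamped on a part $\Sigma_D$ of $\partial\Omega$ and loaded by a traction $g$ on the remaining part $\Sigma_N$. Its displacement $u=u(C)$ satisfies
\begin{equation}\label{eq:strong}
\begin{cases}
{\rm div}(\Cz\sg u)=0 & \text{in } \Omega\setminus C,\\
(\Cz\sg u)\nu=0 & \text{on } \partial C,\\
(\Cz\sg u)\nu=g & \text{on } \Sigma_N,\\
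u=0 & \text{on } \Sigma_D,
\end{cases}
\end{equation}
where $\Cz$ is the elasticity tensor, $\sg u$ the strain and $\nu$ the exterior unit normal of $\Omega\setminus C$.

Aspri, Beretta, Cavaterra, Rocca and Verani proved in \cite[Theorem 2.5]{ABCRV} that $u(C_n)\to u(C)$ in $L^2(\Sigma_N)$ whenever uniformly Lipschitz cavities $C_n$ converge to $C$ in the Hausdorff metric. This is the theorem on which their analysis of the functional
\[
J(C)=\frac12\int_{\Sigma_N}|u(C)-u_{meas}|^2\,d\sigma(x)+\alpha\,{\rm Per}(C)
\]
rests. It yields existence of minimizers, their stability, and their convergence as the noise and $\alpha$ tend to zero \cite[Propositions 2.7--2.9]{ABCRV}. The theorem and its proof are used again in \cite{A22} for a Kohn--Vogelius functional.

The proof in \cite{ABCRV} belongs to a line of work going back to Chenais \cite{Ch75}; see also \cite{BB05,BHSZ01}. It quotes two substantial results on families of Lipschitz domains. The first is that the Korn and Poincar\'e constants of $\Omega\setminus C_n$ are bounded independently of $n$ \cite{AMR08,Ch75}. The second is the Mosco convergence of the corresponding Sobolev spaces \cite{BB05}. With these one extracts a weakly convergent subsequence and identifies its limit. A Caccioppoli estimate, or compactness of the trace, then gives strong convergence on $\Sigma_N$.

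We prove the same theorem without either result and without passing to subsequences. Composing finitely many local shifts, we obtain a diffeomorphism $\Phi$, as close to the identity as we wish, such that for all large $n$
\begin{equation}\label{eq:idea}
\Phi(\Omega\setminus C)\subset\Omega\setminus C_n
\qquad\text{and}\qquad
\Phi(\Omega\setminus C_n)\subset\Omega\setminus C.
\end{equation}
Hence $w=u(C_n)-u(C)\circ\Phi$ is a test function for the problem with cavity $C_n$, and $w\circ\Phi$ is a test function for the problem with cavity $C$. Comparing the two identities bounds the strain of $w$ by a quantity that does not involve $n$ and tends to zero as $\Phi$ approaches the identity.

The individual devices are well known. Transport by maps close to the identity is the method of Murat and Simon \cite{MS76}, see also \cite{HP18}. Stability estimates for scalar equations were obtained in this way by Arrieta and Barbatis \cite{AB14}, and by means of local translations by Savar\'e and Schimperna \cite{SS02}; these two papers are the closest to ours in method. Deformations that push a domain into itself along transversal directions are studied in \cite{BZ17,HMT07}. The persistence of Korn's inequality under a small change of variables is a standard absorption argument, which we write out. What we add is the use of the two inclusions \eqref{eq:idea} for one and the same map. It does not need to carry $C$ onto $C_n$, and so it can be built from $C$ alone.

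The note is arranged as follows. After fixing notation, we state the assumptions in Section~\ref{sec:elastic}. In Section~\ref{sec:deformation} we construct the map in \eqref{eq:idea}, and in Section~\ref{sec:continuity} we prove the theorem.

\subsection*{Notation and geometrical setting}
\textit{Notation.} For matrices we write $\widehat A=\frac12(A+A^T)$, $A:B=\sum_{i,j}a_{ij}b_{ij}$ and $|A|^2=A:A$, so that $|\widehat A|\le|A|$ and $|AB|\le|A||B|$. For a vector field $v$, $(\nabla v)_{ij}=\partial_jv_i$, and $\sg v$ is the symmetric part of $\nabla v$.

\textit{Domains.} Points are written $x=(x',x_d)$. We denote by $B_r(x)$ the open ball, by $\inter C$ the interior of $C$, and by $d_H$ the Hausdorff distance.

\begin{definition}\label{def:lip}
A compact set $C\subset\R^d$ is of Lipschitz class with constants $r_0,L_0$ if every $p\in\partial C$ is the origin of a system of Cartesian coordinates in which
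\[
C\cap B_{r_0}(0)=\{x\in B_{r_0}(0):\ x_d\le\psi(x')\},
\]
where $\psi(0)=0$ and $\psi$ is $L_0$-Lipschitz on $\{|x'|<r_0\}$. We call this system the chart of $C$ at $p$.
\end{definition}

\textit{Functional setting.} We write $H^1_\Gamma(G)$ for the vector fields in $H^1(G)$ whose trace vanishes on $\Gamma\subset\partial G$. The only result we quote is the textbook one that makes \eqref{eq:strong} well posed; see \cite[Section 6.3]{Ci88} and \cite[Chapter I]{OSY92}.

\begin{proposition}[Korn and trace inequalities]\label{prop:korn}
Let $G$ be a bounded connected Lipschitz domain and let $\Gamma\subset\partial G$ have positive surface measure. There is $\kappa=\kappa(G,\Gamma)>0$ such that, for all $v\in H^1_\Gamma(G)$,
\begin{equation}\label{eq:korn}
\|v\|_{H^1(G)}\le\kappa\|\sg v\|_{L^2(G)},
\qquad
\|v\|_{L^2(\partial G)}\le\kappa\|v\|_{H^1(G)}.
\end{equation}
\end{proposition}

Nothing is assumed about the dependence of $\kappa$ on $G$.

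\section{Elastic problem - perturbation of a cavity}\label{sec:elastic}
Throughout, $\Omega$ is a bounded connected Lipschitz domain, and $\partial\Omega$ is split into a closed part $\Sigma_D$ and its complement $\Sigma_N$, both of positive measure.

\begin{assumption}\label{ass:data}
The traction $g$ belongs to $L^2(\Sigma_N)$. The tensor $\Cz$ has entries in $L^\infty(\Omega)$ and the minor and major symmetries. For some $\xi_0>0$ it satisfies $\Cz\widehat A:\widehat A\ge\xi_0|\widehat A|^2$ a.e.\ in $\Omega$, for every matrix $A$.
\end{assumption}

\begin{assumption}\label{ass:cavity}
Fix $r_0,L_0,d_0>0$. Cavities belong to the class $\mathcal C$ of nonempty compact sets $C\subset\Omega$ of Lipschitz class with constants $r_0,L_0$, such that $\dist(C,\partial\Omega)\ge d_0$ and $\Omega\setminus C$ is connected.
\end{assumption}

In \cite{ABCRV} the cavities are also simply connected, which we do not need. Connectedness of $\Omega\setminus C$ is implicit there, in the use of Korn's inequality to define $u(C)$; Remark~\ref{rem:disconnected} shows how to do without it.

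By Proposition~\ref{prop:korn} and the Lax--Milgram theorem, each $C\in\mathcal C$ determines a unique $u(C)\in H^1_{\Sigma_D}(\Omega\setminus C)$ with
\begin{equation}\label{eq:weak}
\int_{\Omega\setminus C}\Cz\sg u(C):\sg\varphi\,dx=\int_{\Sigma_N}g\cdot\varphi\,d\sigma(x),
\qquad\forall\varphi\in H^1_{\Sigma_D}(\Omega\setminus C).
\end{equation}

\subsection{A deformation of the limit cavity}\label{sec:deformation}
Fix $C\in\mathcal C$ and $0<\rho<d_0$. We first push $\partial C$ off $C$, one chart at a time.

\begin{lemma}\label{lem:push}
There are smooth diffeomorphisms $\Phi_t$ of $\R^d$, defined for small $t>0$, such that
\begin{itemize}
\item[(a)] $\Phi_t(x)=x$ whenever $\dist(x,C)\ge\rho$;
\item[(b)] $\Phi_t$ and $\Phi_t^{-1}$ tend to the identity as $t\to0$, uniformly together with their gradients;
\item[(c)] $\Phi_t^{-1}(C)\subset\inter C$.
\end{itemize}
\end{lemma}

\begin{proof}
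Cover $\partial C$ by open balls $B_1,\dots,B_m$ of radius $\min\{r_0,\rho\}$ centered on $\partial C$. Let $e_j$ be the unit vector of the $x_d$-axis in the chart at the center of $B_j$. Let $\theta_j\in C^\infty(\R^d)$ be positive in $B_j$ and zero elsewhere. Set
\[
\phi_j(x)=x+t\,\theta_j(x)e_j,\qquad \Phi_t=\phi_m\circ\dots\circ\phi_1.
\]
If $t\sup|\nabla\theta_j|<1$, then $\phi_j$ is a diffeomorphism of $\R^d$. It fixes all points outside $B_j$, so it maps $B_j$ onto itself. Properties (a) and (b) are immediate.

A point of $B_j\setminus\inter C$ lies on or above the graph in the $j$-th chart. Its image under $\phi_j$ lies in $B_j$ strictly above the graph, hence outside $C$. In particular, each $\phi_j$ maps $\R^d\setminus C$ into itself. Now let $x\in\partial C$, and let $j$ be the first index with $x\in B_j$. Then $x$ is fixed by $\phi_1,\dots,\phi_{j-1}$, is moved out of $C$ by $\phi_j$, and stays out afterwards. Thus $\Phi_t(x)\notin C$ for every $x\notin\inter C$, which is (c).
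\end{proof}

By (a), $\Phi_t$ is the identity outside $\Omega$ and near $\partial\Omega$, and so $\Phi_t(\Omega)=\Omega$. By (b),
\begin{equation}\label{eq:L2}
f\circ\Phi_t\to f\quad\text{and}\quad f\circ\Phi_t^{-1}\to f\quad\text{in }L^2(\Omega)\text{ as }t\to0,\qquad\forall f\in L^2(\Omega).
\end{equation}
Indeed, this is clear for continuous $f$ with compact support, and it extends by density because the Jacobians are uniformly bounded.

The next lemma is the only place where the regularity of the perturbed cavities enters.

\begin{lemma}\label{lem:sandwich}
Let $C_n\in\mathcal C$ and $h_n:=d_H(C_n,C)\to0$. For each fixed $t$ and all large $n$,
\begin{equation}\label{eq:sandwich}
\Phi_t(\Omega\setminus C)\subset\Omega\setminus C_n
\qquad\text{and}\qquad
\Phi_t(\Omega\setminus C_n)\subset\Omega\setminus C.
\end{equation}
\end{lemma}

\begin{proof}
Taking complements, we must show that $C_n\subset\Phi_t(C)$ and $K:=\Phi_t^{-1}(C)\subset C_n$. Applying $\Phi_t$ to (c) gives $C\subset\inter\Phi_t(C)$, so the first inclusion holds once $h_n$ is small.

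Since $K$ is a compact subset of $\inter C$, there is $s\in(0,r_0/2)$ with $B_{2s}(x)\subset C$ for all $x\in K$. Suppose that $(1+L_0)h_n<s$ and that some $x\in K$ is not in $C_n$. A point $p$ of $C_n$ nearest to $x$ lies on $\partial C_n$ and satisfies $|x-p|\le h_n<s$. In the chart of $C_n$ at $p$, the point $y=(0,s)$ belongs to $B_{2s}(x)\subset C$. Hence $|z-y|\le h_n$ for some $z\in C_n$. But then $|z|<2s<r_0$ and
\[
z_d\ge s-h_n>L_0h_n\ge L_0|z'|\ge\psi(z'),
\]
so $z\notin C_n$, a contradiction.
\end{proof}

\subsection{Continuity of the displacement with respect to $C$}\label{sec:continuity}
The first assertion below is \cite[Theorem 2.5]{ABCRV}.

\begin{theorem}\label{th:main}
Let $C_n,C\in\mathcal C$ with $d_H(C_n,C)\to0$, and let $u_n:=u(C_n)$ and $u:=u(C)$ be the solutions of \eqref{eq:weak}. Then
\begin{equation}\label{eq:main}
\lim_{n\to+\infty}\int_{\Sigma_N}|u_n-u|^2\,d\sigma(x)=0.
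\end{equation}
Moreover, $u_n\to u$ in $H^1(U_\rho)$ for every $\rho\in(0,d_0)$, where $U_\rho:=\{x\in\Omega:\dist(x,C)>\rho\}$.
\end{theorem}

\begin{proof}
Put $D=\Omega\setminus C$ and $D_n=\Omega\setminus C_n$. Let $\kappa$ be the constant in \eqref{eq:korn} for $G=D$, $\Gamma=\Sigma_D$, and let $\Phi_t$ be given by Lemma~\ref{lem:push}. By (b),
\[
\eta_t:=\sup|I-(\nabla\Phi_t)^{-1}|\to0\qquad\text{as }t\to0.
\]
Fix $t$ so small that $\kappa\eta_t\le\frac12$ and $0<\det\nabla\Phi_t^{-1}\le4$, and then take $n$ so large that \eqref{eq:sandwich} holds. The two inclusions in \eqref{eq:sandwich} allow us to define
\[
w:=u_n-u\circ\Phi_t\in H^1_{\Sigma_D}(D_n),
\qquad
v:=w\circ\Phi_t\in H^1_{\Sigma_D}(D).
\]
By (a), $v=w=u_n-u$ in $U_\rho$, and hence also on $\Sigma_N$.

\medskip\noindent
\textit{Step 1: the strain of $w$ controls $v$.} By the chain rule, $(\nabla w)\circ\Phi_t=\nabla v\,(\nabla\Phi_t)^{-1}$. Taking symmetric parts,
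\begin{equation}\label{eq:chain}
|\sg v-(\sg w)\circ\Phi_t|\le\eta_t|\nabla v|\qquad\text{a.e.\ in }D.
\end{equation}
Korn's inequality on $D$ and the change of variables $\Phi_t:D\to\Phi_t(D)\subset D_n$ give
\[
\|v\|_{H^1(D)}\le\kappa\|\sg v\|_{L^2(D)}\le2\kappa\|\sg w\|_{L^2(D_n)}+\kappa\eta_t\|v\|_{H^1(D)}.
\]
Since $\kappa\eta_t\le\frac12$, we get
\begin{equation}\label{eq:step1}
\|v\|_{H^1(D)}\le4\kappa\|\sg w\|_{L^2(D_n)}.
\end{equation}

\noindent
\textit{Step 2: the strain of $w$ is small.} Let $A\in L^2(\Omega)$ be equal to $\nabla u$ in $D$ and to $0$ in $C$. Define on $\Omega$
\[
S:=\Cz\widehat A,\qquad
S_t:=(S\circ\Phi_t^{-1})\det\nabla\Phi_t^{-1},\qquad
T_t:=\Cz\widehat{A_t},\quad\text{where }A_t:=(A\circ\Phi_t)\nabla\Phi_t.
\]
These fields do not depend on $n$. By (b), \eqref{eq:L2} and the boundedness of $\Cz$, both $S_t$ and $T_t$ tend to $S$ in $L^2(\Omega)$ as $t\to0$.

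In $D_n$ we have $T_t=\Cz\sg(u\circ\Phi_t)$. Testing the equation for $u_n$ with $w$ therefore gives
\begin{equation}\label{eq:test1}
\int_{D_n}\Cz\sg w:\sg w\,dx=\int_{\Sigma_N}g\cdot w\,d\sigma(x)-\int_{D_n}T_t:\sg w\,dx.
\end{equation}
Next we test the equation for $u$ with $v$, and use \eqref{eq:chain}:
\begin{equation}\label{eq:test2}
\begin{aligned}
\int_{\Sigma_N}g\cdot w\,d\sigma(x)=\int_DS:\sg v\,dx
&\le\int_DS:\big((\sg w)\circ\Phi_t\big)\,dx+\eta_t\|S\|_{L^2(\Omega)}\|\nabla v\|_{L^2(D)}\\
&\le\int_{D_n}S_t:\sg w\,dx+4\kappa\eta_t\|S\|_{L^2(\Omega)}\|\sg w\|_{L^2(D_n)}.
\end{aligned}
\end{equation}
In the last line we changed variables, noted that $S_t$ vanishes outside $\Phi_t(D)\subset D_n$, and applied \eqref{eq:step1}. Inserting \eqref{eq:test2} into \eqref{eq:test1}, we obtain from Assumption~\ref{ass:data} and the Cauchy--Schwarz inequality
\begin{equation}\label{eq:step2}
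\xi_0\|\sg w\|_{L^2(D_n)}\le\|S_t-T_t\|_{L^2(\Omega)}+4\kappa\eta_t\|S\|_{L^2(\Omega)}=:\omega(t).
\end{equation}
Here $\omega(t)$ is independent of $n$, and $\omega(t)\to0$ as $t\to0$.

\medskip\noindent
\textit{Conclusion.} By \eqref{eq:step1}, \eqref{eq:step2} and the trace inequality on $D$, for all large $n$,
\[
\|u_n-u\|_{H^1(U_\rho)}+\|u_n-u\|_{L^2(\Sigma_N)}
\le(1+\kappa)\|v\|_{H^1(D)}\le\frac{4\kappa(1+\kappa)}{\xi_0}\,\omega(t).
\]
Take the upper limit as $n\to+\infty$, and then let $t\to0$.
\end{proof}

We end with two remarks on the hypotheses. Neither is used above.

\begin{remark}\label{rem:closed}
The hypothesis $C\in\mathcal C$ holds automatically for a compact Hausdorff limit $C$ of sets $C_n\in\mathcal C$. This is the closedness part of the well-known compactness property recalled in \cite[Remark 2.2]{ABCRV}, and it can be checked as follows.

The distance condition clearly passes to the limit. Every ball centered at $p\in\partial C$ meets both $C_n$ and its complement for large $n$, so there are $p_n\in\partial C_n$ with $p_n\to p$. Along a subsequence the coordinate frames at $p_n$ converge and, by the Arzel\`a--Ascoli theorem, the functions $\psi_n$ converge uniformly to some $\psi$. In $B_{r_0}(p)$, a point strictly below the graph of $\psi$ eventually lies in $C_n$, while a limit of points of $C_n$ lies on or below that graph. As $C$ is closed, we have a chart of $C$ at $p$.

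Lemmas~\ref{lem:push} and~\ref{lem:sandwich} do not use connectedness, so they now apply. Any two points of $D=\Omega\setminus C$ lie in $\Phi_t(\Phi_t(D))$ for small $t$. By \eqref{eq:sandwich} they then lie in the connected set $\Phi_t(\Omega\setminus C_n)\subset D$ for large $n$. Hence $D$ is connected.
\end{remark}

\begin{remark}\label{rem:disconnected}
For $d=3$ a simply connected cavity, such as a spherical shell, may disconnect $\Omega$. Then \eqref{eq:main} still holds, for any solutions $u_n,u$ of \eqref{eq:weak}, provided that the trace of $u$ on $\Sigma_N$ is determined by \eqref{eq:weak}.

To see this, let $D^*$ be the union of those of the finitely many components of $D$ whose closure meets $\partial\Omega$. Each of them must border $\Sigma_D$ along a set of positive measure, since otherwise adding a constant to $u$ on it would give a solution with a different trace. So \eqref{eq:korn} holds on $D^*$. Testing \eqref{eq:weak} with the field equal to $u$ in $D\setminus D^*$ and to $0$ in $D^*$ shows that $S=0$ outside $D^*$. The proof of Theorem~\ref{th:main} now applies with the norms of $v$ taken over $D^*$, and with $U_\rho\cap D^*$ in place of $U_\rho$. Connectedness of $D_n$ plays no role in it.
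\end{remark}

\end{document}
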